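\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,booktabs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*), ref=\roman*, leftmargin=2pc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lm}{in}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cstar}{\CC^\times}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
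\newcommand{\dg}{\rightsquigarrow}

\begin{document}
\title{Special Degenerations of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeVleming--Li--Torres constructed four series of weighted projective spaces that are degenerations of $\PP^n$, and asked which of their degenerations come from special test configurations. We answer this question for all four series, in every dimension: a member other than $\PP^n$ is a special degeneration if and only if one of its weights is a proper divisor of the mean weight. This condition is necessary for an arbitrary weighted projective space. We also prove that a projective cone is a special degeneration of $\PP^{n+1}$ if and only if its base is a special degeneration of $\PP^n$.
\end{abstract}
\maketitle

\section{Introduction}

Projective space is rigid, but it has many singular limits. Its $\QQ$-Gorenstein degenerations to klt Fano varieties appear on the boundary of moduli spaces of hypersurfaces~\cite{DeV,DLT}. Those that can be reached through a $\Cstar$-equivariant family, the \emph{special} degenerations, are the ones used in K-stability~\cite{Tian,LX}. There are thus two things to ask:
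\begin{enumerate}[label=(\Alph*),ref=\Alph*]
\item which klt Fano varieties are degenerations of $\PP^n$?\label{q:A}
\item which of these degenerations are special?\label{q:B}
\end{enumerate}

For $n=2$, Question~\ref{q:A} was answered by Manetti and Hacking--Prokhorov~\cite{Manetti,HP}. In higher dimensions DeVleming--Li--Torres, extending~\cite{DeV}, found four series of weighted projective spaces that smooth to $\PP^n$, together with a cone construction that raises the dimension of any degeneration~\cite{DLT}. They posed Question~\ref{q:B} for their examples, and showed that the members of the first series built from Fibonacci numbers are special. Here we settle Question~\ref{q:B} for all four series (Theorem~\ref{thm:main}), and show that the cone construction does not change the answer (Theorem~\ref{thm:cone}). It follows that in each dimension $n\geq 2$ infinitely many degenerations of $\PP^n$ are not special, and that for $n\geq 3$ infinitely many special ones have no smooth torus-fixed point. The obstruction, which we give in~\S\ref{sec:obstruction}, applies to every weighted projective space. We prove that it is the only obstruction for the four series, and make no such claim beyond them.

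The two-dimensional picture has a substantial history. The curves of Fibonacci degree attached to a nodal plane cubic are due to Orevkov~\cite{Orevkov}. The corresponding valuations were studied by Dumnicki--Harbourne--K\"uronya--Ro\'e--Szemberg~\cite{DHKRS}, the resulting special degenerations of $\PP^2$ by Liu--Xu--Zhuang~\cite{LXZ}, and their analogues for del~Pezzo surfaces by Peng~\cite{Peng}. The surface constructions in~\S\ref{sec:surfaces} are explicit versions of these, with the quadric cone included. Initial algebras, in the sense of~\cite{CHV,KK,Anderson}, provide our degenerations. The contribution of this paper is the classification in higher dimensions. It rests on the reduction in~\S\ref{sec:variable}, one direction of which adapts a construction of Mori~\cite{Mori}, and on the two cubic threefolds in~\S\ref{sec:cubics}.

\section{Test Configurations and Filtrations}\label{sec:setup}

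We work over $\CC$. A \emph{graded algebra} is a finitely generated algebra $A=\bigoplus_{m\geq 0}A_m$ with $A_0=\CC$. Write $S_n=\CC[z_0,\ldots,z_n]$, with its standard grading. For an ample $\QQ$-Cartier Weil divisor $H$ on a normal projective variety $X$, write $R(X,H)=\bigoplus_{m\geq 0}H^0(X,\cO_X(mH))$.

\begin{dfn}
A klt Fano variety $X$ is a \emph{degeneration} of $\PP^n$ if it is the fibre over $0$ of a flat projective family $\cX\to B$, where $B$ is a smooth pointed curve, $K_\cX$ is $\QQ$-Cartier, and the general fibre is $\PP^n$. It is a \emph{special degeneration} if we can take $B=\mathbb{A}^1$, with a $\Cstar$-action on $\cX$ that covers the standard action on $\mathbb{A}^1$ and an equivariant isomorphism $\cX\setminus X\cong\PP^n\times\Cstar$ over $\Cstar$. If in addition the limit of a hyperplane is linearly equivalent to $H$, we call the pair $(X,H)$ a special degeneration.
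\end{dfn}

\begin{dfn}
A \emph{filtration} of a graded algebra $A$ is an increasing sequence $(F_pA)_{p\in\ZZ}$ of graded subspaces such that:
\begin{enumerate}
\item $1\in F_0A$ and $F_pA\cdot F_qA\subset F_{p+q}A$; and
\item for each $m$ we have $F_pA_m=0$ for $p\ll 0$ and $F_pA_m=A_m$ for $p\gg 0$.
\end{enumerate}
We write $A\dg R$ if $\gr A=\bigoplus_pF_pA/F_{p-1}A$ is isomorphic to $R$, as a graded algebra, for some filtration. The two gradings $m$ and $p$ on $\gr A$ are called \emph{degree} and \emph{weight}.
\end{dfn}

\begin{rem}\label{rem:rees}
The Rees algebra $\cA=\bigoplus_p(F_pA)t^p$ is flat over $\CC[t]$, with $\cA/(t)=\gr A$ and $\cA/(t-1)=A$. It is finitely generated if $\gr A$ is. Conversely, a bigraded $\CC[t]$-algebra in which $t$ has degree $0$ and weight $1$, and which is free of finite rank in each degree, is the Rees algebra of a filtration of its fibre at $t=1$.
\end{rem}

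The following translation is standard; a proof is included in the Appendix.

\begin{pro}\label{pro:dictionary}
Let $X$ be a klt Fano variety.
\begin{enumerate}
\item If $X$ is a degeneration of $\PP^n$ then there is a Weil divisor $H$ such that $(n+1)H\sim -K_X$ and $R(X,H)$ has the Hilbert function of $S_n$.
\item A pair $(X,H)$, with $H$ ample, is a special degeneration of $\PP^n$ if and only if $S_n\dg R(X,H)$. In this case $(n+1)H\sim -K_X$.
\end{enumerate}
\end{pro}

Given positive integers $w=(w_0,\ldots,w_d)$ and $h$, let $\Lambda(w;h)$ be the lattice of Laurent monomials $x_0^{k_0}\cdots x_d^{k_d}$ such that $h$ divides $\sum w_ik_i$. Give such a monomial degree $\frac1h\sum w_ik_i$, and let $R(w;h)$ be the graded algebra spanned by those with all $k_i\geq 0$. Suppose that $X=\PP(w_0,\ldots,w_n)$ is well-formed and is a degeneration of $\PP^n$. The class group of $X$ is $\ZZ$, so the divisor in Proposition~\ref{pro:dictionary} must be $\cO(h)$, where
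\[
h=\frac{w_0+\cdots+w_n}{n+1}
\]
is the \emph{mean weight}. Thus $X$ is special if and only if $S_n\dg R(w;h)$.

DeVleming--Li--Torres prove that the well-formed weighted projective spaces in Table~\ref{tab:series} are degenerations of $\PP^n$~\cite[Theorems~1.6 and~1.9]{DLT}. A subscript in the table records how often a weight is repeated.

\begin{table}[ht]
\centering
\begin{tabular}{cllc}
\toprule
Series & Weights & Conditions & $h$\\
\midrule
1 & $a^2,\,b^2,\,c^2,\,(abc)_{n-2}$ & $n\geq2$, \ $a^2+b^2+c^2=3abc$ & $abc$\\
2 & $a^2,\,b^2,\,2c^2,\,4abc,\,(2abc)_{n-3}$ & $n\geq3$, \ $a^2+b^2+2c^2=4abc$ & $2abc$\\
3 & $2,\,3,\,3,\,4,\,18,\,6_{n-4}$ & $n\geq4$ & $6$\\
4 & $2,\,12,\,21,\,49,\,126,\,42_{n-4}$ & $n\geq4$ & $42$\\
\bottomrule
\end{tabular}
\smallskip
\caption{The four series of degenerations of $\PP^n$.}
\label{tab:series}
\end{table}

In~\S\ref{sec:proof} we prove:

\begin{thm}\label{thm:main}
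A weighted projective space $X\neq\PP^n$ in Table~\ref{tab:series} is a special degeneration of $\PP^n$ if and only if one of its weights is a proper divisor of $h$. Explicitly:
\begin{enumerate}
\item a member of Series~1 or~2 is special if and only if $\min(a,b,c)=1$;
\item every member of Series~3 and~4 is special.
\end{enumerate}
\end{thm}

\section{Adding and Removing a Variable}\label{sec:variable}

A weight that is divisible by $h$ contributes a free variable to the ring:
\begin{equation}\label{eq:free}
R(w_0,\ldots,w_d,eh;h)=R(w_0,\ldots,w_d;h)[y],\qquad\deg y=e.
\end{equation}
Removing such a variable corresponds to passing to a hypersurface.

\begin{pro}\label{pro:variable}
Let $A$ and $R$ be graded algebras, with $R$ a domain, and let $y$ be a variable of degree $e\geq1$. Then $A\dg R[y]$ if and only if $A/(g)\dg R$ for some non-zerodivisor $g\in A_e$.
\end{pro}

\begin{proof}
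Suppose that $\gr A=R[y]$. The space $R[y]_e=R_e\oplus\CC y$ has a basis of elements that are homogeneous for the weight. One of these, say $y'$, lies outside $R_e$, and so $R[y]/(y')\cong R$. Lift $y'$ to $g\in A_e$. Since $\gr A$ is a domain, so is $A$, and the class of $gf$ in $\gr A$ is $y'$ times the class of $f$. The ideal $(g)$ therefore has associated graded ideal $(y')$, and the quotient filtration gives $A/(g)\dg R$.

Suppose instead that $\gr(A/(g))=R$. Choose bihomogeneous generators $r_1,\ldots,r_k$ of $R$, of weights $p_1,\ldots,p_k$, and lift them to homogeneous elements $f_1,\ldots,f_k\in A$. The images of the monomials in the $f_i$ of weight at most $p$ span $F_p(A/(g))$, and $f_1,\ldots,f_k,g$ generate $A$. Give $g$ weight $-M$, and let $F_pA$ be spanned by the monomials in $f_1,\ldots,f_k,g$ of weight at most $p$. This is a filtration, and $\gr A$ is generated by the classes of these elements.

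Choose finitely many bihomogeneous generators for the ideal of relations between the $r_i$. If $\rho$ is one of them, of weight $p$, then
\[
\rho(f_1,\ldots,f_k)=\rho'(f_1,\ldots,f_k)+g\,\rho''(f_1,\ldots,f_k,g),
\]
where every term of $\rho'$ has weight less than $p$, and neither $\rho'$ nor $\rho''$ depends on $M$. For $M\gg0$ the right-hand side lies in $F_{p-1}A$, for each $\rho$. We obtain a surjection $R[y]\to\gr A$. Since $g$ is a non-zerodivisor, both sides have the Hilbert function of $A$, and the surjection is an isomorphism.
\end{proof}

Let $X$ be a degeneration of $\PP^n$, with $H$ the limit of a hyperplane. The cone $X'=\Proj R(X,H)[y]$, where $\deg y=1$, is a klt degeneration of $\PP^{n+1}$~\cite[Theorem~1.7]{DLT}. Let $H'\subset X'$ be the divisor $y=0$. The `if' part of the next result is the mechanism behind the special degenerations in~\cite{DLT}.

\begin{thm}\label{thm:cone}
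The pair $(X',H')$ is a special degeneration of $\PP^{n+1}$ if and only if $(X,H)$ is a special degeneration of $\PP^n$.
\end{thm}

\begin{proof}
Sections of $\cO(mH')$ are functions on $\Spec R(X,H)$ with a pole of order at most $m$ at infinity, so $R(X',H')=R(X,H)[y]$. The quotient of $S_{n+1}$ by a non-zero linear form is $S_n$. Now apply Propositions~\ref{pro:dictionary} and~\ref{pro:variable}.
\end{proof}

\section{An Obstruction}\label{sec:obstruction}

By an \emph{order} on a lattice of monomials we mean a total order compatible with multiplication.

\begin{lem}\label{lem:vertex}
If $A$ is generated in degree one and $A\dg R(w;h)$, then some $w_i$ divides $h$.
\end{lem}

\begin{proof}
Write $R=R(w;h)$ and $\Lambda=\Lambda(w;h)$. The weight grading defines a one-parameter subgroup of the linear algebraic group of graded automorphisms of $R$. The torus $\Hom(\Lambda,\Cstar)$ is maximal in this group, because its dimension is that of $\Spec R$. Maximal tori are conjugate. After changing the isomorphism $\gr A\cong R$, we may therefore assume that the weight is given by a homomorphism $\xi\colon\Lambda\to\ZZ$.

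Order $\Lambda$ by $\xi$, breaking ties lexicographically. For $f\in A$ homogeneous and non-zero, let $\lm(f)$ be the largest monomial in the class of $f$ in $\gr A$. Then $\lm(ff')=\lm(f)\lm(f')$ and $\lm(f+f')\leq\max\{\lm(f),\lm(f')\}$, and every monomial of $R$ has the form $\lm(f)$. Let $\mu$ be the largest monomial in $R_1$. Since $A_m$ is spanned by products of $m$ elements of $A_1$, every monomial in $R_m$ is at most $\mu^m$.

Suppose that $\mu$ involves two variables $x_i$ and $x_j$, and set $\delta=x_i^{w_j}x_j^{-w_i}$. For large $m$ both $\mu^m\delta$ and $\mu^m\delta^{-1}$ lie in $R_m$, and one of them exceeds $\mu^m$. This is a contradiction. Hence $\mu=x_i^k$ for some $i$ and $k$, and $kw_i=h$.
\end{proof}

\begin{thm}\label{thm:obstruction}
If a well-formed weighted projective space $X\neq\PP^n$ is a special degeneration of $\PP^n$, then one of its weights is a proper divisor of the mean weight $h$.
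\end{thm}

\begin{proof}
Let $w'$ be the list of those weights that are not divisible by $h$. It is non-empty, since otherwise every weight would equal the mean and $X$ would be $\PP^n$. By~\eqref{eq:free} and repeated use of Proposition~\ref{pro:variable}, some quotient $A$ of $S_n$ satisfies $A\dg R(w';h)$. Lemma~\ref{lem:vertex} gives an entry of $w'$ that divides $h$, and this entry is not equal to $h$.
\end{proof}

\begin{eg}
The threefold $\PP(9,25,3481,2)$ is not in Table~\ref{tab:series}, but the solution $(a,b,c)=(3,59,5)$ gives the member $\PP(9,3481,50,3540)$ of Series~2. Here $h=1770$, and no weight divides $h$. This threefold is a degeneration of $\PP^3$ that is not special.
\end{eg}

\section{Recognising an Initial Algebra}\label{sec:initial}

Fix $w$ and $h$, and an order on $\Lambda=\Lambda(w;h)$. The leading monomial $\lm(f)$ of a Laurent polynomial extends multiplicatively to the non-zero elements of the field $\CC(\Lambda)$. The following criterion lets us construct a degeneration by computing only a few leading monomials; cf.~\cite{CHV,KK,Anderson}.

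\begin{pro}\label{pro:initial}
Let $A\subset\CC(\Lambda)$ be a graded algebra, with $A_m$ consisting of homogeneous rational functions of degree $m$. Let $\Gamma$ be the semigroup of leading monomials of its non-zero homogeneous elements. Suppose that:
\begin{enumerate}
\item $A$ and $R(w;h)$ have the same Hilbert function;
\item $\Gamma$ generates the group $\Lambda$; and
\item $\Gamma$ contains a positive power of each variable $x_i$.
\end{enumerate}
Then $A\dg R(w;h)$.
\end{pro}

\begin{proof}
If two functions have the same leading monomial then a linear combination of them is zero or has a smaller leading monomial. Thus $\Gamma$ has exactly $\dim A_m$ elements of degree $m$.

Let $\sigma$ be the positive orthant, and suppose that some $\gamma\in\Gamma$ lies outside $\sigma$. By (ii) and (iii) there is a finitely generated subsemigroup of $\Gamma$ that generates $\Lambda$ and spans a cone $\sigma'$ containing both $\sigma$ and $\gamma$. Such a semigroup contains a translate of $\sigma'\cap\Lambda$. The degree-one slice of $\sigma'$ has larger volume than that of $\sigma$, so counting lattice points in large degree contradicts (i). Hence $\Gamma\subset\sigma\cap\Lambda$, and by (i) equality holds. That is, $\CC[\Gamma]=R(w;h)$.

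Choose finitely many homogeneous $f_i\in A$ whose leading monomials generate $\Gamma$, and write each as a quotient of Laurent polynomials. On a finite set of monomials, any order is induced by a homomorphism $\xi\colon\Lambda\to\ZZ$; choose such a $\xi$ for the monomials in these Laurent polynomials. Filter each $A_m$ by $\xi$-degree. The algebra $\gr A$ is spanned by the $\xi$-initial forms of elements of $A$. It contains each $\lm(f_i)$, and hence contains $\CC[\Gamma]$. These two algebras have the same Hilbert function, so they are equal.
\end{proof}

\begin{rem}\label{rem:hilbert}
Proposition~\ref{pro:dictionary}(i), applied to Table~\ref{tab:series}, and equation~\eqref{eq:free} supply the Hilbert functions that we need. For Series~1, the ring $R(a^2,b^2,c^2;abc)$ has the Hilbert function of $\PP^2$. For Series~2, the ring $R(a^2,b^2,2c^2;2abc)$ has that of a quadric in $\PP^3$. The ring $R(2,12,21,49;42)$ has that of a cubic in $\PP^4$.
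\end{rem}

\section{The Plane and Two Quadrics}\label{sec:surfaces}

We treat three cases together. In each we have a three-dimensional graded Cohen--Macaulay domain $B$, an element $N\in B$ of degree $\nu$, and integers $e_k$ that depend only on the parity of $k$. All variables have degree one, except that $\deg z=2$ in case~III.
\[
\begin{array}{cllcccc}
\toprule
 & B & N & \nu & e_0 & e_1 & w_0\\
\midrule
\text{I} & \CC[x,y,z] & xyz-x^3-y^3 & 3 & 3 & 3 & 1\\
\text{II} & \CC[x,y,z,u]/(xu-y^2-z^2) & yz-x^2 & 2 & 2 & 4 & 1\\
\text{III} & \CC[x,y,z] & xyz-x^4-y^4 & 4 & 4 & 4 & 2\\
\bottomrule
\end{array}
\]
Define positive integers $d_k$ and $n_k$, for $k\in\ZZ$, by
\begin{align*}
d_0=d_1=1, && d_{k-1}+d_{k+1}=e_kd_k, && n_k=e_kd_k/\nu.
\end{align*}
These satisfy
\begin{align}
n_{k-1}+n_{k+1}&=e_{k+1}n_k,\label{eq:n}\\
w_0+n_kd_k+n_{k+1}d_{k+1}&=\nu\,n_kn_{k+1}.\label{eq:markov}
\end{align}
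The first identity is immediate. The second holds for $k=0$. Regarded as a quadratic equation in $d_k$ its other root is $d_{k+2}$, so it holds for all $k$.

\begin{lem}\label{lem:solutions}
Up to reordering, the triples $(w_0,n_jd_j,n_{j+1}d_{j+1})$ with $j\geq0$ include:
\begin{enumerate}
\item in case~I, every triple $(a^2,b^2,c^2)$ from Series~1 with $\min(a,b,c)=1$;
\item in case~II, every triple $(a^2,b^2,2c^2)$ from Series~2 with $a=1$ or $b=1$;
\item in case~III, every triple $(a^2,b^2,2c^2)$ from Series~2 with $c=1$.
\end{enumerate}
The value of $h$ in Table~\ref{tab:series} is $n_jn_{j+1}$ in cases~I and~II, and $2n_jn_{j+1}$ in case~III.
\end{lem}

\begin{proof}
We must find the positive solutions of
\begin{align*}
1+p^2+q^2=3pq, && 1+p^2+2q^2=4pq, && 2+p^2+q^2=4pq
\end{align*}
respectively. Replacing $p$ or $q$ by the other root of the corresponding quadratic gives another positive solution. Starting from $(1,1)$, these moves produce the pairs of consecutive terms of $(d_k)$. The sequence is symmetric, with $d_{1-k}=d_k$ in cases~I and~III and $d_{-k}=d_k$ in case~II, so each such pair occurs with $j\geq0$.

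It remains to show that a solution which neither move decreases is $(1,1)$. For the first and third equations, the formula for the product of the roots gives $|p^2-q^2|\leq2$. Thus $p=q$, and so $p=q=1$. For the second, the formula for the sum of the roots gives $q\leq p\leq2q$. Thus $pq-1=(p-q)(p-2q)\leq0$.
\end{proof}

Set $C_0=x$ and $C_1=y$, and define $C_k\in\Frac B$, for $k\geq-1$, by
\begin{equation}\label{eq:exchange}
C_{k-1}C_{k+1}=C_k^{e_k}+N^{n_k}.
\end{equation}
This is an exchange relation of rank two, and the next proof is the usual argument for the Laurent phenomenon of Fomin--Zelevinsky~\cite{FZ}.

\begin{lem}\label{lem:polynomial}
For each $k\geq-1$, the element $C_k$ lies in $B_{d_k}$ and is a non-zerodivisor modulo $N$.
\end{lem}

\begin{proof}
In cases~I and~III we have $C_{-1}=xz-y^{\nu-1}$ and $C_2=yz-x^{\nu-1}$. In case~II we have $C_{-1}=z$ and $C_2=y^2u-2xyz+x^3$. The loci $N=x=0$ and $N=y=0$ have codimension two in $\Spec B$, so $C_0$ and $C_1$ are non-zerodivisors modulo $N$. Since $C_{k-1}C_{k+1}\equiv C_k^{e_k}$ modulo $N$, this property passes to each further term as soon as that term is known to lie in $B$.

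Suppose that $C_{k-2},\ldots,C_{k+1}\in B$, and set $e=e_{k-1}=e_{k+1}$. Modulo $C_k$ we have
\begin{align*}
C_{k-1}^e\equiv-N^{n_{k-1}} && \text{and} && C_{k-1}C_{k+1}\equiv N^{n_k}.
\end{align*}
Raising the second congruence to the power $e$ and using~\eqref{eq:n} gives
\[
N^{n_{k-1}}\big(C_{k+1}^e+N^{n_{k+1}}\big)\equiv0.
\]
The homogeneous regular sequence $N,C_k$ remains regular when reversed. So $C_k$ divides $C_{k+1}^e+N^{n_{k+1}}$, and $C_{k+2}\in B$.
\end{proof}

\begin{pro}\label{pro:surfaces}
Suppose that $\min(a,b,c)=1$. For Series~1 we have $S_2\dg R(a^2,b^2,c^2;abc)$. For Series~2 there is a non-zero quadratic form $g$ such that $S_3/(g)\dg R(a^2,b^2,2c^2;2abc)$.
\end{pro}

\begin{proof}
Fix the case and the index $j\geq0$ given by Lemma~\ref{lem:solutions}. Set $w=(w_0,n_jd_j,n_{j+1}d_{j+1})$ and $\Lambda=\Lambda(w;n_jn_{j+1})$. The elements $x,y,N$ generate $\Frac B$. By~\eqref{eq:exchange} so do $C_j,C_{j+1},N$, which are therefore algebraically independent. We identify $\Frac B$ with $\CC(\Lambda)$ by setting
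\begin{align*}
C_j=x_1^{n_{j+1}}, && C_{j+1}=x_2^{n_j}, && N=x_0x_1x_2.
\end{align*}
This respects degrees, by~\eqref{eq:markov}. The three monomials form a basis of $\Lambda$, because their exponents have determinant $n_jn_{j+1}$ and this is the index of $\Lambda$ in $\ZZ^3$. Order $\Lambda$ lexicographically, comparing exponents of $x_0$ first.

Set $\alpha_j=0$, $\alpha_{j-1}=n_j$, and $\alpha_{k-1}=e_k\alpha_k-\alpha_{k+1}$ for $k<j$. The sequences $\alpha$ and $d$ satisfy the same recurrence, so $\alpha_{k-1}d_k-\alpha_kd_{k-1}=n_jd_j>0$ for all $k\leq j$. Thus $\alpha_k/d_k$ strictly increases as $k$ decreases, and for $k<j$ we have
\begin{equation}\label{eq:slope}
\frac{\alpha_k}{d_k}\geq\frac{n_j}{d_{j-1}}=\frac{d_{j-1}+d_{j+1}}{\nu d_{j-1}}>\frac1\nu.
\end{equation}
We claim that
\[
\lm(C_k)=x_0^{\alpha_k}x_1^{n_{k+1}}\qquad\text{for }-1\leq k\leq j.
\]
This holds for $k=j$ by definition. It holds for $k=j-1$ because $N^{n_j}$ is the leading term of $C_j^{e_j}+N^{n_j}$. For $k<j$, inequality~\eqref{eq:slope} says that $e_k\alpha_k>n_k$, so the first term on the right of~\eqref{eq:exchange} dominates. The claim follows from~\eqref{eq:n} by descending induction.

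The exponent of $x_0$ in $\lm(C_1)$ is $\alpha_1$ if $j\geq1$, and is zero if $j=0$. Either way it is less than $\alpha_{-1}/d_{-1}$. In cases~I and~III we have $d_{-1}=\nu-1$, $n_0=n_1=1$, and $z=(C_{-1}+C_1^{\nu-1})/C_0$. Hence
\[
\lm(z)=\lm(C_{-1})/\lm(C_0)=x_0^{\alpha_{-1}-\alpha_0}.
\]
In case~II we have $d_{-1}=1$, $n_0=1$, $n_1=2$, and $u=(C_{-1}^2+C_1^2)/C_0$. Hence
\[
\lm(u)=\lm(C_{-1})^2/\lm(C_0)=x_0^{2\alpha_{-1}-\alpha_0}.
\]
These exponents are positive, since $z$ and $u$ have positive degree. So a positive power of each of $x_0,x_1,x_2$ occurs as a leading monomial.

In cases~I and~II we now apply Proposition~\ref{pro:initial} and Remark~\ref{rem:hilbert} to $A=B$. In case~III we apply them to the even part $A=\CC[x^2,xy,y^2,z]$ of $B$, with degrees halved; this is the co-ordinate ring of a quadric cone in $\PP^3$. Here every $d_k$ is odd, so $C_j^2$, $C_jC_{j+1}$, and $N$ lie in $A$ and generate $\Lambda(w;2n_jn_{j+1})$. The elements $z$, $C_j^2$, and $C_{j+1}^2$ provide the powers of the variables.
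\end{proof}

\begin{eg}
Take $j=1$ in case~II, so that $w=(1,2,9)$ and $h=6$. The linear forms $y,x,z,u$ have leading monomials $x_1^3$, $x_0^2x_1^2$, $x_0^4x_1$, $x_0^6$, and the cubic $C_2$ has leading monomial $x_2^2$. By Proposition~\ref{pro:variable}, $\PP(1,2,9,12)$ is a special degeneration of $\PP^3$.
\end{eg}

\section{Two Cubic Threefolds}\label{sec:cubics}

\begin{pro}\label{pro:cubic_one}
There is a non-zero cubic form $g$ such that $S_4/(g)\dg R(2,3,3,4;6)$.
\end{pro}

\begin{proof}
A monomial $x_0^{k_0}x_1^{k_1}x_2^{k_2}x_3^{k_3}$ lies in $\Lambda(2,3,3,4;6)$ if and only if $k_1+k_2$ is even and $k_0\equiv k_3\bmod 3$. Thus $R(2,3,3,4;6)$ is generated by
\[
P=x_0^3,\quad Z=x_0x_3,\quad U=x_1^2,\quad V=x_2^2,\quad W=x_1x_2,\quad T=x_3^3,
\]
subject to $PT=Z^3$ and $UV=W^2$. Here $T$ has degree two and the other generators have degree one. Consider the family
\begin{align*}
PT=Z^3, && UV-W^2=tT.
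\end{align*}
Every fibre is a complete intersection, so the family is flat. It is homogeneous if $t$ and $P$ have weight $1$, $T$ has weight $-1$, and the other variables have weight $0$. The fibre at $t=1$ is the cubic $P(UV-W^2)=Z^3$. Now use Remark~\ref{rem:rees}.
\end{proof}

The second cubic is harder to see. Its equation is suggested by composing three mutations, in the sense of~\cite{ACGK,Ilten}, but the proof is a direct calculation.

\begin{pro}\label{pro:cubic_two}
There is a non-zero cubic form $g$ such that $S_4/(g)\dg R(2,12,21,49;42)$.
\end{pro}

\begin{proof}
Take co-ordinates $u_0,u_1,u_2,y,z$ on $\PP^4$, and set
\begin{align*}
C=u_0u_2-u_1^2-yz, && N=u_1y-u_2^2, && g=zC-(u_0y^2-2u_1u_2y+u_2^3).
\end{align*}
The cubic $g$ is linear in $u_0$. The coefficient $zu_2-y^2$ of $u_0$ is irreducible and does not divide $g$, so $A=S_4/(g)$ is a domain. In $A$ we have
\begin{align}\label{eq:chart}
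u_2zC=y^3z+N^2+Cy^2, && u_1y=u_2^2+N, && u_0u_2=u_1^2+C+yz.
\end{align}
The last two identities are the definitions of $N$ and $C$. The first follows from $g=0$, since its right-hand side expands to $u_2(u_0y^2-2u_1u_2y+u_2^3)$.

By~\eqref{eq:chart} the elements $y,z,C,N$ generate $\Frac A$, so they are algebraically independent. Let $\Lambda=\Lambda(2,12,21,49;42)$, and identify $\Frac A$ with $\CC(\Lambda)$ by setting
\begin{align*}
y=x_0^3x_1^3, && z=x_2^2, && C=x_1^7, && N=x_0x_1x_2x_3.
\end{align*}
These monomials have degrees $1,1,2,2$. Their exponents have determinant $\pm42$, so they form a basis of $\Lambda$. Order $\Lambda$ by the function $k_0+3k_3$ of the exponents, breaking ties lexicographically. This function takes the values $3,0,0,4$ on $y,z,C,N$. In each identity of~\eqref{eq:chart}, taken in turn, the first term on the right dominates, and we find that
\begin{align*}
\lm(u_2)=x_0^9x_1^2, && \lm(u_1)=x_0^{15}x_1, && \lm(u_0)=x_0^{21}.
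\end{align*}
Thus $u_0$, $C$, and $z$ provide powers of $x_0$, $x_1$, and $x_2$.

It remains to produce a power of $x_3$. Set $E=u_2C-y^3$. Modulo $y^3$ we have
\[
E^3+2C^2NE+zC^4\equiv C^3\big(u_2^3+2u_2N+zC\big)=C^3u_0y^2,
\]
where the last equality is the equation $g=0$. So there is an element $G\in A_7$ with
\[
y^2G=E^3+2C^2NE+zC^4.
\]
The first identity in~\eqref{eq:chart} says that $zE=N^2+Cy^2$. Hence
\[
y^2z^3G=(N^2+Cy^2)^3+2z^2C^2N(N^2+Cy^2)+z^4C^4.
\]
The leading monomial on the right is $N^6$, and so $\lm(G)=N^6/(y^2z^3)=x_3^6$. The result follows from Proposition~\ref{pro:initial} and Remark~\ref{rem:hilbert}.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In Series~1 and~2, well-formedness implies that $a$, $b$, $c$ are pairwise coprime; in Series~2 it also implies that $a$ and $b$ are odd. If $\min(a,b,c)>1$ then none of the first three weights divides $h$, and the other weights are multiples of $h$. By Theorem~\ref{thm:obstruction}, $X$ is not special.

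In each remaining case, Propositions~\ref{pro:surfaces},~\ref{pro:cubic_one}, and~\ref{pro:cubic_two} give a degeneration of the co-ordinate ring of $\PP^2$, of a quadric surface, or of a cubic threefold. For Series~2 we apply Proposition~\ref{pro:variable} with $e=2$, adding the weight $4abc$. For Series~3 and~4 we apply it with $e=3$, adding the weights $18$ and $126$ respectively. This gives $S_n\dg R(w;h)$ for the smallest value of $n$ in each series. Applying it with $e=1$ adds one copy of the weight $h$ and raises $n$ by one. Thus $S_n\dg R(w;h)$ for all $n$, and $X$ is special by Proposition~\ref{pro:dictionary}. If $X\neq\PP^n$ then, by Theorem~\ref{thm:obstruction}, one of its weights is a proper divisor of $h$. \qed

\begin{rem}
Taking $c=1$ and $a,b>1$ in Series~2 gives infinitely many special degenerations with no weight equal to one, and hence with no smooth torus-fixed point. The first is $\PP(2,9,121,132)$. On the other hand, if $(1,b,c)$ is a Markov triple with $b,c>1$ then $(3bc-1,b,c)$ is a Markov triple with no entry equal to one. So Series~1 contains infinitely many degenerations that are not special, in every dimension $n\geq2$.
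\end{rem}

\appendix

\section{The Proof of Proposition~\ref{pro:dictionary}}

Let $\cX\to B$ be a degeneration of $\PP^n$ to $X$. By Tsen's theorem, after shrinking $B$ we may assume that $B$ is affine, that the point $0$ is cut out by a function $t$, and that $\cX\setminus X\cong\PP^n\times(B\setminus\{0\})$. For a special degeneration this already holds. The variety $\cX$ is normal, and it is klt by inversion of adjunction~\cite[Theorem~5.50]{KM}.

Let $\cH$ be the closure of a constant family of hyperplanes. The divisor $(n+1)\cH+K_\cX$ is trivial away from the prime principal divisor $X$, so $(n+1)\cH\sim-K_\cX$. In particular $\cH$ is $\QQ$-Cartier and is ample over $B$. Since $\cX$ is smooth along the smooth locus of $X$, the restriction $H=\cH|_X$ is a Weil divisor, and $(n+1)H\sim-K_X$.

On a klt variety the sheaf of a $\QQ$-Cartier Weil divisor is Cohen--Macaulay~\cite[Corollary~5.25]{KM}. Thus $\cO_\cX(m\cH)|_X$ is reflexive, and is equal to $\cO_X(mH)$. For $m\geq0$ the divisor $m\cH-K_\cX$ is ample over $B$, so $H^1(\cX,\cO_\cX(m\cH))=0$ by Kawamata--Viehweg vanishing~\cite[Theorem~1-2-5]{KMM}. The algebra
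\[
\cA=\bigoplus_{m\geq0}H^0(\cX,\cO_\cX(m\cH))
\]
therefore satisfies $\cA/(t)=R(X,H)$. Each $\cA_m$ is locally free on $B$, of rank $\dim(S_n)_m$. This proves~(i). If the degeneration is special then $\cH$ is $\Cstar$-invariant, so $\cA$ is a bigraded subalgebra of $\cA[t^{-1}]=S_n[t^{\pm1}]$. By Remark~\ref{rem:rees}, $S_n\dg R(X,H)$.

Conversely, suppose that $S_n\dg R(X,H)$, with Rees algebra $\cA$. Then $\cX=\Proj\cA$ is a flat projective $\Cstar$-equivariant family over $\mathbb{A}^1$. It is the product $\PP^n\times\Cstar$ away from the origin and has central fibre $X$, so it is normal. Choose a bihomogeneous element $\ell\in\cA_1$ that is not divisible by $t$. For sufficiently divisible $r$, the element $\ell^r$ is a section of the relatively ample line bundle $\cO(r)$. Its divisor does not contain $X$, so it is $r\cH$, where $\cH$ is the closure of a constant family of hyperplanes. Thus $\cH$ is $\QQ$-Cartier, and hence so is $K_\cX\sim-(n+1)\cH$. Finally $\cH|_X$ is the divisor of the image of $\ell$ in $H^0(X,\cO_X(H))$, which is linearly equivalent to $H$. This proves~(ii). \qed

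\end{document}
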